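# Sharp limits set by heat capacities on the Arrhenius law

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that the Arrhenius factor is a ratio of probabilities containing the reactant enthalpy, so that heat capacities would predict the curvature of Arrhenius plots. This formula is shown not to be the thermal average of any energy-dependent rate for a quantized molecule, and the information really carried by heat capacities is determined. Given the reactant heat capacity and one tangent to the Arrhenius plot, the rate constants produced by increasing, log-concave microscopic rates fill exactly an explicit interval at every other temperature. Its lower end is a threshold probability and its upper end is a ratio of partition functions. For large molecules, the limit $-C$ on the activation heat capacity is reduced to the order $-\sqrt{C\ln C}$, with the best possible leading constant. For a harmonic transition state, the pre-exponential factor gives a second sharp interval, whose upper end is reached by an Einstein solid. For cis-2-butene, under stated assumptions on the transition state, this interval excludes the curvature previously proposed. Finally, a threshold common to two reciprocal reactions is reconciled exactly with equilibrium.

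**Keywords**: Arrhenius plot; activation heat capacity; microcanonical rate; convex order; detailed balance.

Michel [1] compared two probabilistic structures for a rate constant,

$$\text{Model I: } k\propto T^m\,e^{-[E^\ddagger-H(T)]/k_BT},\qquad \text{Model II: } k\propto T^m\,e^{-E^\ddagger/U(T)},$$

where $E^\ddagger$ is a fixed threshold, $m$ is 0 or 1, and the reactant enthalpy $H$ and thermal energy $U$ are integrals of the heat capacity. He rejected Model II using equilibrium data and concluded that Model I, developed further in [2], allows the non-linearity of Arrhenius plots to be anticipated. Rather than testing candidate formulas one at a time, the present study asks for the whole range of rates compatible with a given heat capacity. The main tool is a classical comparison rule of probability theory [3,4]. To my knowledge, the kinetic bounds obtained here are new.

## 1 Distribution of energy among reacting molecules

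Let $g(dE)$ count the internal states of the reactant, with energies measured from the ground state. The spectrum may be discrete or continuous and need not be harmonic. It is only assumed that there are infinitely many states and that $Z$ below is finite for all $\beta=1/k_BT>0$:

$$Z(\beta)=\int e^{-\beta E}g(dE),\qquad U=\langle E\rangle_T=\int_0^T C\,dT',\qquad \mathrm{Var}_T(E)=k_BT^2C. \tag{1}$$

For an ideal gas, $C=C_p-\tfrac52k_B$. The energy $U$ increases from 0 to infinity. The function $C(T)$ fixes $Z$ up to a factor, and therefore fixes all thermal probabilities, by uniqueness of the Laplace transform.

If molecules of energy $E$ react at a temperature-independent rate $\kappa(E)\geqslant0$ and the reactant stays thermalized, then

$$k(T)=\langle\kappa\rangle_T=\frac1{Z(\beta)}\int\kappa(E)\,e^{-\beta E}g(dE). \tag{2}$$

Suppose that $k$ is finite near a temperature $T_0$, where its value $k_0>0$ and the activation energy $E_a=-d\ln k/d\beta>0$ have been measured. The subscript 0 will always refer to $T_0$. The weight $w=\kappa/k_0$ converts the energy distribution of all molecules into that of the reacting ones, and

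$$\langle w\rangle_0=1,\qquad \langle Ew\rangle_0=U_0+E_a. \tag{3}$$

The second equality is Tolman's theorem [5,6]. At any other temperature,

$$\frac{k(T)}{k_0}=\frac{Z(\beta_0)}{Z(\beta)}\left\langle e^{-(\beta-\beta_0)E}\,w\right\rangle_0. \tag{4}$$

The curvature of the plot at $T_0$ is measured by the activation heat capacity

$$C_a=\frac{dE_a}{dT}=\frac{\mathrm{Var}_w(E)}{k_BT_0^2}-C_0\ \geqslant\ -C_0, \tag{5}$$

where $\mathrm{Var}_w$ is the variance among reacting molecules. This standard consequence of Tolman's theorem is the reference to be improved. Some assumption on $\kappa$ is unavoidable, because for a continuous spectrum an arbitrary $\kappa$ can produce any positive variance. Two qualitative hypotheses will suffice.

### 1.1 Hypothesis of increasing reactivity

Hypothesis H1 is that $\kappa(E)$ is nondecreasing: additional energy never makes a molecule less reactive. It is preserved when parallel channels are added.

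### 1.2 Hypothesis of diminishing returns

Hypothesis H2 is that $\ln\kappa(E)$ is concave, with $\ln0=-\infty$: successive equal additions of energy multiply the rate by nonincreasing factors.

Both hypotheses hold for the Rice–Ramsperger–Kassel rate of $N$ resonators, $\kappa\propto(1-E^\ddagger/E)^{N-1}$ above $E^\ddagger$ [7]. They also survive the strong-collision fall-off $\kappa\to(1/\kappa+1/\omega)^{-1}$ at fixed collision frequency $\omega$, because a sum of log-convex functions is log-convex. They can fail for rates resolved finely enough to show quantum steps or resonances.

## 2 Consequences for the structure of the rate constant

### 2.1 Models I and II are not thermal averages

Neither hypothesis is needed for this first point. Consider a reactant with discrete levels $0<E_1<E_2<\dots$ of degeneracies $g_0,g_1,g_2,\dots$, possibly accompanied by classical motions that multiply $Z$ by a power of $\beta$. Let $z$ and $u=-z'/z$ be the partition function and mean energy of the discrete levels. Take a complex $\beta=b+it$. As $b\to\infty$, the leading terms of the series dominate uniformly in $t$:

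$$z=g_0\,(1+o(1)),\qquad u=\alpha\,e^{-\beta E_1}(1+o(1)),\qquad \alpha=g_1E_1/g_0. \tag{6}$$

By Eq.(2), $F=kZ$ is the Laplace transform of a positive measure. It is therefore analytic in a right half-plane, where

$$|F(b+it)|\leqslant F(b), \tag{7}$$

and $F(b)$ is nonincreasing. The two models give instead

$$F_{\rm I}\propto\beta^{-p}\,z\,e^{-\beta E'+\beta u},\qquad F_{\rm II}\propto\beta^{-p}\,z\,e^{-E^\ddagger/(u+q/\beta)},$$

with real constants $p,q,E'$ and $E^\ddagger>0$, $q\geqslant 0$. Suppose that one of them equals $F$ on some temperature interval. By analytic continuation, it does so for all larger real $\beta$, and then for all complex $\beta$ with $b$ large, apart from isolated zeros of $u+q/\beta$.

For Model I, fix a large $b$ and let $t\to\infty$ with $tE_1\equiv\pi/2 \pmod{2\pi}$. By Eq.(6), $u$ is bounded and $-\mathrm{Im}\,u\geqslant\frac12\alpha e^{-bE_1}$. Hence $\mathrm{Re}(\beta u)$ grows linearly in $t$ and $|F_{\rm I}|\to\infty$, contradicting Eq.(7).

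For Model II, let $b\to\infty$ and take for $tE_1$ the first odd multiple of $\pi$ above $e^{2bE_1}$. Then $u+q/\beta=-\alpha e^{-bE_1}(1+o(1))$ and $\ln|\beta|=O(b)$. Thus $\ln|F_{\rm II}|\sim(E^\ddagger/\alpha)e^{bE_1}\to\infty$, again contradicting Eq.(7).

*For a quantized reactant, no microscopic rate reproduces Model I or Model II on any interval of temperature, whatever the power of $T$ in the prefactor.* The bounds below limit their use as approximations.

### 2.2 Lower envelope: a probability

The following rule is the cut criterion of Karlin and Novikoff [3]. Suppose that two weights $w_1,w_2$ satisfy Eq.(3), and that the energies at which $w_1>w_2$ form an interval. Then, for every smooth convex function $\varphi$,

$$\langle\varphi\,w_1\rangle_0\leqslant\langle\varphi\,w_2\rangle_0. \tag{8}$$

The proof is short. If the interval is empty, normalization gives $w_1=w_2$. Otherwise call its ends $E'\leqslant E''$. It cannot be unbounded, since $(E'-E)(w_2-w_1)$ would then have a positive mean, contrary to Eq.(3). Let $l$ be the straight line meeting $\varphi$ at $E'$ and $E''$, or the tangent if they coincide. Then $(\varphi-l)(w_2-w_1)\geqslant0$ everywhere, while $\langle l(w_2-w_1)\rangle_0=0$ by Eq.(3). This gives Eq.(8). If $\varphi$ is strictly convex and the two sides are finite and equal, $w_2-w_1$ is confined to $E'$ and $E''$, and Eq.(3) forces it to vanish.

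Now rank the molecules at $T_0$ by energy, and let $E(v)$ be the energy at the quantile $v\in(0,1)$. Let $\theta_v$ be the step equal to 0 on the lowest fraction $v$ of the molecules and to 1 on the others. If the cut falls inside a discrete level, $\theta_v$ takes the corresponding fractional value on that level. The mean energy above the cut,

$$\frac1{1-v}\int_v^1E(v')\,dv',$$

increases continuously and strictly from $U_0$ to infinity. There is thus a single cut $v^\ddagger$, at an energy $E^\ddagger$, such that

$$\langle E\mid E\geqslant E^\ddagger\rangle_0=U_0+E_a. \tag{9}$$

Here and below, the level at the cut is counted with its fractional weight. The weight $w_-=\theta_{v^\ddagger}/(1-v^\ddagger)$ satisfies Eq.(3) and produces the rate constant

$$k_-(T)=k_0\,\frac{P_T(E\geqslant E^\ddagger)}{P_{T_0}(E\geqslant E^\ddagger)}. \tag{10}$$

Below $E^\ddagger$, $w_-=0\leqslant w$. Above it, $w_-$ is constant and, under H1, $w$ is nondecreasing. The set where $w_->w$ is therefore an interval, and Eq.(8) applies. With $\varphi=e^{-(\beta-\beta_0)E}$, Eq.(4) gives $k\geqslant k_-$ at all temperatures.

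Threshold probabilities have served as approximate rate laws since Hinshelwood [8] and have been fitted to curved plots [9]. Eq.(10) has a different status: it is the exact minimum over all rates obeying H1.

### 2.3 Upper envelope: a ratio of partition functions

Let $T^*$ be the temperature that the reactant would reach by absorbing the activation energy:

$$\int_{T_0}^{T^*}C\,dT=E_a,\qquad \lambda=\beta_0-\beta^*>0. \tag{11}$$

The weight $w_+=e^{\lambda E}Z(\beta_0)/Z(\beta^*)$ transforms the thermal distribution at $T_0$ into that at $T^*$, so it satisfies Eq.(3). Its rate constant is

$$k_+(T)=k_0\,\frac{Z(\beta_0)}{Z(\beta^*)}\,\frac{Z(\beta-\lambda)}{Z(\beta)}, \tag{12}$$

with $k_+=\infty$ for $\beta\leqslant\lambda$. Under H2, $\ln w-\ln w_+$ is concave, so the set where $w>w_+$ is an interval. Eqs(4) and (8) give $k\leqslant k_+$.

### 2.4 Admissible shapes of the Arrhenius plot

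Collecting these inequalities, and also using $\varphi=E^2$ in Eq.(8), gives the main result:

$$\boxed{\,k_-(T)\ \leqslant\ k(T)\ \leqslant\ k_+(T)\quad\text{for all }T\,} \tag{13a}$$

$$\boxed{\,\frac{\mathrm{Var}_0(E\mid E\geqslant E^\ddagger)}{k_BT_0^2}-C_0\ \leqslant\ C_a\ \leqslant\ \Big(\frac{T^*}{T_0}\Big)^2C(T^*)-C_0\,} \tag{13b}$$

*The lower bounds require only H1 and the upper bounds only H2. They depend only on $C(T)$, $k_0$ and $E_a$. Every finite value in either interval, including its ends, is reached by a rate obeying both hypotheses.*

The ends are reached by $w_-$ and $w_+$, and the intermediate values are constructed in Appendix A. By the equality case of Eq.(8), a plot that touches an envelope at one temperature other than $T_0$ coincides with it everywhere.

#### 2.4.1 Classical resonators

For $N$ classical resonators, $C=Nk_B$ and $P_{T_0}(E\geqslant E^\ddagger)=\Gamma(N,\xi)/\Gamma(N)$, with $\xi=E^\ddagger/k_BT_0$. Put $a=E_a/k_BT_0$. The recurrence $\Gamma(N+1,\xi)=N\Gamma(N,\xi)+\xi^Ne^{-\xi}$ turns Eq.(9) into

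$$a=\xi^Ne^{-\xi}/\Gamma(N,\xi). \tag{14}$$

It also gives the conditional second moment $(N+1)(N+a)+a\xi$, in units of $(k_BT_0)^2$. Eq.(13b) becomes

$$-a\,(N+a-1-\xi)\ \leqslant\ C_a/k_B\ \leqslant\ 2a+a^2/N. \tag{15}$$

For $N=1$, which is the exponential distribution used in [1], $\xi=a$ and the lower envelope is the straight line of Arrhenius. For $N=2$, the lower bound is already negative, equal to $-\xi^2/(1+\xi)^2$.

Truhlar and Kohen [10] argued that an activation energy falling with temperature points to a microscopic rate decreasing with energy. For the rate defined by Eq.(2), Eq.(13b) gives the exact form of this criterion: the data force a violation of H1 when $C_a$ lies below the left-hand side, and no higher limit would be valid.

#### 2.4.2 Large molecules

Recovering the probability in Eq.(10) from calorimetric data is an ill-conditioned inversion, so a bound containing $C$ directly is useful. Define

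$$\sigma^2=k_BT_0^2C_0,\qquad \varepsilon=E_a/\sigma,\qquad L=\sqrt{2\ln(1/\varepsilon)}.$$

Assume H1 and $\varepsilon\leqslant1/2$, so that $L>1$. Assume also that $T^2C(T)\leqslant T_0^2C_0$ for $T\leqslant T_0$, which holds whenever $C$ is nondecreasing.

The variable $Y=(U_0-E)/\sigma$ has mean 0 and variance 1. For $t\geqslant0$, the second derivative of $\ln\langle e^{tY}\rangle_0$ is the energy variance at $\beta_0+t/\sigma$ divided by $\sigma^2$, which is at most 1. Hence $\langle e^{tY}\rangle_0\leqslant e^{t^2/2}$.

Split the square as

$$y^2=Ly+\psi(y)+\rho(y), \tag{16}$$

where $\psi=y(y-L)$ for $y\leqslant L$, $\rho=y(y-L)$ for $y>L$, and each vanishes elsewhere. For $y>L$, setting $\zeta=L(y-L)$ gives $\rho\leqslant\zeta+\zeta^2\leqslant(1/e+4/e^2)\,e^\zeta\leqslant e^\zeta$. Therefore

$$\langle\rho\rangle_0\leqslant e^{-L^2}\langle e^{LY}\rangle_0\leqslant e^{-L^2/2}=\varepsilon,\qquad \langle\psi\rangle_0=1-\langle\rho\rangle_0\geqslant1-\varepsilon>0.$$

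Now raise the cut $v$ from 0 and follow the mean of $\psi$ over the remaining molecules. As long as the discarded molecules have $Y\geqslant0$, they have $\psi\leqslant0$, and removing them cannot lower a positive mean. Afterwards all remaining molecules have $Y<0$, where $\psi$ increases with energy, so the mean continues to rise. Thus $\langle\psi w_-\rangle_0\geqslant1-\varepsilon$.

Since $\langle Yw_-\rangle_0=-\varepsilon$ and $\rho\geqslant0$, Eq.(16) shows that the variance of $Y$ above the threshold is at least $1-\varepsilon-L\varepsilon-\varepsilon^2$. By Eq.(13b),

$$\boxed{\,C_a\ \geqslant\ -\frac{E_a}{T_0}\sqrt{\frac{C_0}{k_B}}\ \Big(\sqrt{2\ln(1/\varepsilon)}+1+\varepsilon\Big)\,} \tag{17}$$

This improves on Eq.(5) as soon as $\varepsilon\leqslant1/3$. For $C_0=Nk_B$ and fixed $a$, it replaces the limit $-Nk_B$ by $-k_Ba\sqrt{N\ln N}\,(1+o(1))$.

*Neither this order nor its constant can be improved.* To see this, insert $\xi=N-\sqrt{\eta N\ln N}$ in Eq.(14). Then $\Gamma(N,\xi)/\Gamma(N)\to1$, and Stirling's formula makes the right-hand side equivalent to $N^{(1-\eta)/2}/\sqrt{2\pi}$. This tends to infinity for $0<\eta<1$ and to zero for $\eta>1$. As $a$ increases with $\xi$, a fixed $a$ requires $N-\xi\sim\sqrt{N\ln N}$. The attained lower end of Eq.(15) is then equivalent to $-a\sqrt{N\ln N}$.

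Eq.(17) is a necessary condition for explaining a large negative activation heat capacity, such as those reported for enzymes [11], by a single thermalized step obeying H1.

The upper bound does not grow with size at all. Let $C(T)$ be a fixed function multiplied by $N\to\infty$, at fixed $E_a$. Then $T^*-T_0\sim E_a/C_0$, and the right-hand side of Eq.(13b) tends to $(E_a/T_0)(2+d\ln C/d\ln T)$. By contrast, differentiating Model I gives $E_a=E^\ddagger-H+TC_p+mk_BT$ and

$$C_a^{\rm I}=T\,\frac{dC_p}{dT}+mk_B. \tag{18}$$

This grows in proportion to $N$ when $dC/dT>0$, so Model I eventually exceeds the upper bound by an arbitrarily large amount.

## 3 Determination of envelopes from the pre-exponential factor

For a small molecule with a high barrier, the interval of Eq.(13) is wide. A narrower one can be obtained from the magnitude of $A=k_0e^{E_a/k_BT_0}$ if H1 and H2 are replaced by Eyring's formula [12] for a transition state made of $n$ quantum resonators:

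$$k=\frac{k_BT}{h}\,\frac{z_r\,e^{-E_b/k_BT}}{Z}\prod_{j=1}^n\frac1{1-e^{-h\nu_j/k_BT}}. \tag{19}$$

The factor $z_r\propto T^{3/2}$ describes overall rotation and includes any constant statistical or transmission factor. The barrier $E_b$ and all the frequencies are unknown, and the reactant may be anharmonic. In the fully classical harmonic limit the plot is straight, as recently stressed by van Erp [13]. Calculated unimolecular rates are also known from practice to be rather insensitive to the frequencies once $A$ is reproduced [7]. The exact extent of this freedom for $k(T)$ can be found as follows.

Put $x_j=h\nu_j/k_BT_0$, $r=T_0/T$ and $\ell(x)=-\ln(1-e^{-x})$. In units of $k_B$, one resonator has entropy $s$ and heat capacity $c$, and its logarithmic partition function departs from its tangent by $\delta$:

$$s=\ell-x\ell',\qquad c=\frac{(x/2)^2}{\sinh^2(x/2)},\qquad \delta=\ell(rx)-\ell(x)-(r-1)x\ell'(x).$$

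Applying $\ln A=\ln k+T\,d\ln k/dT$ to Eq.(19) gives

$$\sum_js(x_j)=\Sigma,\qquad \Sigma=\ln\frac{Ah}{e\,k_BT_0}+\frac{S_0-S_r}{k_B}, \tag{20}$$

where $S_0$ is the calorimetric entropy of the reactant less its translational part, and $S_r=k_B(\ln z_r+\frac32)$. Subtracting the tangent from $\ln k$ eliminates the barrier:

$$\ln\frac{k(T)}{Ae^{-E_a/k_BT}}=\sum_j\delta(x_j)+\frac52(r-1-\ln r)-\int_{T_0}^T\frac{C(T')}{k_B}\Big(\frac1{T'}-\frac1T\Big)dT', \tag{21a}$$

$$\frac{C_a}{k_B}=\sum_jc(x_j)+\frac52-\frac{C_0}{k_B}. \tag{21b}$$

The key property, proved in Appendix B, is that $c$, and $\delta$ for every $r\neq1$, are increasing and strictly concave functions of $s$. Jensen's inequality then gives

$$\boxed{\,\sum_j\delta(x_j)\leqslant n\,\delta(\bar x),\qquad \sum_jc(x_j)\leqslant n\,c(\bar x),\qquad\text{where } n\,s(\bar x)=\Sigma\,} \tag{22}$$

*Among all harmonic transition states with the same $n$ and $z_r$ that reproduce $A$ and $E_a$, the Einstein solid, whose frequencies are all equal, gives the largest rate constant at every other temperature.* It is admissible because $E_b$ can be adjusted to reproduce $E_a$ without affecting $A$.

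If the $x_j$ are confined to a window $[x',x'']$, the minimum is also determined. Two frequencies strictly inside the window could be moved apart at constant total entropy, which lowers both sums by strict concavity. At the minimum, all frequencies except possibly one therefore lie at the ends of the window, and Eq.(20) fixes this arrangement up to order. A slightly weaker but simpler bound follows because a concave function lies above its chord:

$$\sum_jf(x_j)\geqslant n'f(x')+(n-n')f(x''),\qquad n'=\frac{\Sigma-n\,s(x'')}{s(x')-s(x'')},\qquad f=\delta\text{ or }c. \tag{23}$$

## 4 Comparison with the data for 2-butene at $T=800$ K

The reaction and kinetic data are those examined in [1]. For the cis to trans isomerization, $k=9\times10^{13}\,e^{-31845/T}\ \mathrm{s^{-1}}$ [14], which is taken as the tangent at 800 K. All numbers below are rounded evaluations of the preceding formulas, in molar units. The polynomial heat capacity listed for the cis isomer in [1] and the standard entropy $S^\circ(298)\approx301$ J/(mol K) [15] give

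- $C_p=173.4$ J/(mol K), so that $C_0=18.35\,R$;
- $T_0\,dC_p/dT=98.3$ J/(mol K) $=11.8\,R$;
- $S^\circ(800)=51.4\,R$, of which $21.6\,R$ is translational, so that $S_0=29.8\,R$;
- $\ln(Ah/ek_BT_0)=0.7$.

Here $\varepsilon\approx9$, so Eq.(17) does not apply. With the high-temperature fit of [1], $T^*\approx2100$ K and the upper end of Eq.(13b) is about $170\,R$. The useful test is therefore that of Section 3, with $n=3\times12-7=29$.

Write $z_r=\gamma\sqrt\pi\,(k_BT/\bar B)^{3/2}$, where $\bar B$ is the geometric mean of the rotational constants and $\gamma$ collects the statistical and transmission factors. The following ranges are assumed for the transition state:

- $\bar B$ between 0.125 and 0.5 cm$^{-1}$, a factor of two on either side of a typical value for four carbon atoms;
- $\gamma$ between 1/2 and 2;
- for the lower bound only, wavenumbers between 50 and 3200 cm$^{-1}$.

Then $11.9\leqslant S_r/R\leqslant15.4$ and $15.0\leqslant\Sigma\leqslant18.6$. For the upper bound, $29\,s(1.57)=18.7$ implies $\bar x>1.57$, hence $\sum c\leqslant23.71$. For the lower bound, $(s,c)$ equals $(3.41,\,0.999)$ and $(0.0215,\,0.1055)$ at the ends of the window, so that $n'\geqslant4.24$ and $\sum c\geqslant6.85$. Eqs(21b) and (18) give

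$$-9.0\,R\ \leqslant\ C_a\ \leqslant\ 7.9\,R,\qquad\text{whereas}\qquad C_a^{\rm I}\geqslant11.8\,R. \tag{24}$$

Eq.(21a) likewise confines the ratio of $k$ to the straight Arrhenius line between 0.92 and 1.08 at 700 K, and between 0.94 and 1.06 at 900 K. The near-linearity of the plot thus follows without knowledge of any individual frequency.

The exclusion of Model I is not marginal. Its curvature would require $c(\bar x)>0.953$, hence $\Sigma>37$, which corresponds to an error of more than seven orders of magnitude in $A$ or $z_r$. Using the other polynomial of [1] leaves the upper limit below $8.0\,R$ and raises $C_a^{\rm I}$ to $12.3\,R$. The upper limit also holds if the methyl torsions are classical free rotors, since a rotor has $c=\frac12$, less than any resonator of entropy above $0.3\,k_B$. The exclusion remains conditional on this description of the transition state and is not a measurement of the curvature.

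## 5 Comparison with the conditions of equilibrium

Model I was preferred in [1] because the threshold cancels from its equilibrium constant, $K\propto e^{-\Delta H(T)/k_BT}$. This cancellation is not sufficient. Differentiation gives

$$k_BT^2\,\frac{d\ln K}{dT}=\Delta H-T\Delta C_p,$$

which agrees with the law of van't Hoff only where the two isomers have the same heat capacity.

The threshold structure, on the other hand, can satisfy equilibrium exactly. Place two isomers on a common energy scale, with densities of states $g_1(E),g_2(E)$ that are positive and continuously differentiable above the higher ground state. Microscopic reversibility requires a common flux $J=\kappa_1g_1=\kappa_2g_2$, which vanishes below that ground state. Above it, define $G$ up to a factor by

$$\frac{d\ln G}{dE}=\max\Big(\frac{d\ln g_1}{dE},\frac{d\ln g_2}{dE}\Big). \tag{25}$$

Both rates obey H1 if and only if $J/G$ is nondecreasing. This condition is sufficient because each $G/g_i$ is nondecreasing. Conversely, under H1 the increment of $\ln J$ over any interval where $J>0$ is at least the larger of the increments of $\ln g_1$ and $\ln g_2$. Summing over finer and finer subdivisions shows that it is at least the increment of $\ln G$.

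Section 2.2 can now be applied with $G$ in place of $g$ and $J/G$ in place of $\kappa$. The required integrals converge, because $G$ is bounded by a multiple of $g_1$ at low energy and by a multiple of $J$ at high energy. The cut exists because a nondecreasing weight cannot lower the mean energy. The result is

$$k_i(T)\ \geqslant\ \frac{D}{Z_i(\beta)}\int_{E^\ddagger}^\infty G(E)\,e^{-\beta E}dE,\qquad i=1,2, \tag{26}$$

where $D$ and $E^\ddagger$ are fixed by the tangent at $T_0$ and are *the same for the two reactions*.

Both bounds are reached together by $\kappa_i=DG/g_i$ above $E^\ddagger$ and $\kappa_i=0$ below. For this pair, $k_1/k_2=Z_2/Z_1$ at all temperatures, whatever the threshold. If $g_1/g_2$ is constant above $E^\ddagger$, each rate constant is proportional to the probability that its own reactant exceeds $E^\ddagger$. The failure of Model II observed in [1] therefore does not disqualify probabilities as such. It comes from assigning a one-parameter exponential distribution to each polyatomic isomer.

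## 6 Conclusions

The heat capacity of a reactant does not select one Arrhenius plot, but it restricts the plot in a way that can be stated exactly. For a thermalized reactant with a given tangent, (i) the probability of exceeding a threshold is the lowest curve allowed by increasing reactivity, (ii) a ratio of partition functions at two temperatures is the highest allowed by diminishing returns, and (iii) all intermediate values occur. At fixed activation energy and under increasing reactivity, a negative activation heat capacity can grow only as $\sqrt{C\ln C}$. For harmonic transition states, the pre-exponential factor supplies a further sharp bound, reached by the Einstein solid.

These results do not cover weak-collision fall-off, temperature-dependent friction or composite rate constants, for which Eq.(2) need not hold. A measured plot lying outside the envelopes would reveal one of these effects or the failure of the corresponding hypothesis.

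## References

[1] Michel D., Test of the formal basis of Arrhenius law with heat capacities, Physica A 510 (2018) 188–199; arXiv:2402.00900.

[2] Michel D., Reductionist approach to chemical rate constants using conditional energy probabilities, Eur. J. Phys. 40 (2019) 055103.

[3] Karlin S., Novikoff A., Generalized convex inequalities, Pacific J. Math. 13 (1963) 1251–1279.

[4] Whitt W., Uniform conditional variability ordering of probability distributions, J. Appl. Probab. 22 (1985) 619–633.

[5] Tolman R.C., Statistical mechanics applied to chemical kinetics, J. Am. Chem. Soc. 42 (1920) 2506–2528.

[6] Ruoff R.S., What rate theories compute: chemical kinetics from Arrhenius to machine-learned potentials, arXiv:2610.07517 (2026).

[7] Robinson P.J., Holbrook K.A., Unimolecular Reactions, Wiley, 1972.

[8] Hinshelwood C.N., On the theory of unimolecular reactions, Proc. R. Soc. A 113 (1926) 230–233.

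[9] Canepa C., On the curvature in logarithmic plots of rate coefficients for chemical reactions, Chem. Cent. J. 5 (2011) 22.

[10] Truhlar D.G., Kohen A., Convex Arrhenius plots and their interpretation, Proc. Natl. Acad. Sci. USA 98 (2001) 848–851.

[11] Hobbs J.K. et al., Change in heat capacity for enzyme catalysis determines temperature dependence of enzyme catalyzed rates, ACS Chem. Biol. 8 (2013) 2388–2393.

[12] Eyring H., The activated complex in chemical reactions, J. Chem. Phys. 3 (1935) 107–115.

[13] van Erp T.S., Is the Eyring plot misleading? A case for Arrhenius analysis of activation parameters, arXiv:2607.09341 (2026).

[14] Kaiser E.W., Pierce D.S., J. Phys. Chem. A 119 (2015) 9000–9017; rate expression as quoted in [1].

[15] Scott R.B., Ferguson W.J., Brickwedde F.G., Thermodynamic properties of cis-2-butene from 15 to 1500 K, J. Res. Natl. Bur. Stand. 33 (1944) RP1592.

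# Appendices

## A Rates filling the interval between the envelopes

Consider $\kappa\propto\theta_v(E)\,e^{\mu E}$, with $0\leqslant v\leqslant v^\ddagger$ and $0\leqslant\mu<\beta_0$. These rates obey H1 and H2. Define

$$W(v,\mu)=\int_v^1e^{\mu E(v')}dv'.$$

The mean energy of the reacting molecules is $\partial_\mu\ln W$. It is jointly continuous and strictly increasing in $\mu$. It is at most $U_0+E_a$ at $\mu=0$, and it tends to infinity as $\mu\to\beta_0$ because there are infinitely many states. Eq.(3) therefore defines a unique continuous function $\mu(v)$, with $\mu(0)=\lambda$ and $\mu(v^\ddagger)=0$. Along this family,

$$\frac{k(T)}{k_0}=\frac{Z(\beta_0)}{Z(\beta)}\,\frac{W(v,\mu+\beta_0-\beta)}{W(v,\mu)},\qquad \mathrm{Var}_w(E)=\partial_\mu^2\ln W.$$

Both quantities are continuous in $v$. The first takes values in $(0,\infty]$, its numerator diverging as $\mu$ rises to $\beta$ and remaining infinite beyond. They run from the upper ends of Eq.(13) at $v=0$ to the lower ends at $v=v^\ddagger$, and so take every intermediate value.

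## B Concavity with respect to the entropy of a resonator

With $y=x/2$, one has $\ell'=\frac12(1-\coth y)$ and $\ell''=1/(4\sinh^2y)$. Hence $s'=-x\ell''<0$, and $s$ decreases from infinity to zero. Since

$$\delta'=r\,[\ell'(rx)-\ell'(x)]-(r-1)\,x\ell''(x),$$

division by $s'$ gives

$$\frac{d\delta}{ds}=r-1-r\,Q(y),\qquad Q(y)=\frac{\sinh((r-1)y)\,\sinh y}{y\,\sinh(ry)}. \tag{B.1}$$

The function $y\coth y$ is strictly increasing. For $r>1$,

$$1/Q=y\coth y+y\coth((r-1)y)$$

is therefore positive and strictly increasing. For $0<r<1$,

$$-Q=\frac{\sinh((1-r)y)}{y}\cdot\frac{\sinh y}{\sinh(ry)}$$

is a product of two positive, strictly increasing functions, the second having logarithmic derivative $\coth y-r\coth(ry)>0$.

In both cases $Q$ is strictly decreasing. Thus $d\delta/ds$ increases with $x$ and decreases with $s$, which proves strict concavity. Moreover $d\delta/ds\to0$ as $x\to0$, so it is positive for all $x>0$.

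For the heat capacity, $c=x^2\ell''$ gives $s'=-c/x$ and

$$\frac{dc}{ds}=x\coth(x/2)-2. \tag{B.2}$$

This too is positive and strictly increasing in $x$, so $c$ is an increasing, strictly concave function of $s$.
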